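\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Lyapunov Exponents of Large Transfer Matrices]{A Short Proof of Quantitative Furstenberg Estimates for Large Transfer Matrices}
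\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drogin recently proved two estimates for the transfer matrices of the block
Anderson model with $W\times W$ GOE blocks: the top Lyapunov exponent is within
$C/W$ of an explicit constant, and consecutive exponents differ by at least
$c/W$. We give short, self-contained proofs of both. The gap bound is derived
from a gradient estimate for the random walk on the symplectic group. This
estimate tolerates an error term, so it requires only an approximate solution of
a linear control problem, and the law of large numbers supplies one explicitly.
The top exponent is read off from an adapted quadratic form. No stationary
measures, entropy formulas, densities on the group, or least singular value
estimates are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_1,M_2,\ldots$ be independent, identically distributed matrices in
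$\SL_d(\R)$ with $\E\log\|M_1\|<\infty$, and write
$\sigma_1\geq\cdots\geq\sigma_d$ for singular values. By the
Furstenberg--Kesten theorem \cite{FK}, applied to exterior powers, the limits
\[
L_i=\lim_{n\to\infty}\frac1n\log\sigma_i(M_n\cdots M_1)
\]
exist almost surely and in $L^1$, and are not random. They are the Lyapunov
exponents. Furstenberg \cite{Furstenberg} gave a criterion for $L_1>0$, and
Goldsheid and Margulis \cite{GM} gave one for the $L_i$ to be distinct. Neither
criterion comes with a bound.

For the block Anderson model, Drogin \cite{Drogin} obtained bounds with the
correct dependence on the dimension. His proof of the gap bound has three
stages: an entropy formula on flag spaces, a Malliavin calculus estimate on the
density of a product of $1000$ transfer matrices, and a negative moment bound
for the least singular value of a structured random operator. The last stage
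combines strong convergence with a multiscale net argument. Our purpose is to
prove the same estimates by a much shorter route.

\subsection{Main Results}
Given an energy $E\in\R$ and a real symmetric $W\times W$ matrix $A$, set
\begin{equation}\label{def:T}
T_E(A):=\begin{pmatrix}A-E\,\Id_W&-\Id_W\\ \Id_W&0\end{pmatrix}\in\Sp_{2W}(\R).
\end{equation}
When $A$ is random, $L_1(E,W)\geq\cdots\geq L_{2W}(E,W)$ denote the Lyapunov
exponents of $T_E(A)$. We call $A$ a \emph{normalized GOE matrix} if the entries
$A_{ij}$, $i\leq j$, are independent centered Gaussians of variance
$(1+\delta_{ij})/W$. The next three statements are Theorem~1.1, Theorem~1.2 and
Corollary~1.4 of \cite{Drogin}.

\begin{theorem}\label{thm:top}
Let $E\in\R$ and $K>0$, and let $\lambda_E$ be the top eigenvalue of
\[
M_E=\begin{pmatrix}1+E^2&1&2E\\1&0&0\\-E&0&-1\end{pmatrix}.
\]
If $A$ is a normalized GOE matrix, or satisfies Assumption~\ref{ass} with
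constant $K$, then for every $W\geq1$
\[
\Big|L_1(E,W)-\frac12\log\lambda_E\Big|\leq\frac CW,
\]
with $C$ depending only on $E$ and $K$.
\end{theorem}

\begin{theorem}\label{thm:gaps}
For each $E\in\R$ there is $c=c(E)>0$ with the following property. For every
$W\geq1$, if $A$ is a normalized GOE matrix, then
\[
L_k(E,W)-L_{k+1}(E,W)\geq\frac cW,\qquad 1\leq k\leq 2W-1.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $A_1,A_2,\ldots$ be independent normalized GOE matrices. Let $H_{W,n}$ be
the block tridiagonal matrix with diagonal blocks $A_1,\ldots,A_n$ and adjacent
blocks $\Id_W$. For each $E\in\R$, almost surely,
\[
\lim_{n\to\infty}\frac1n\log\big\|(H_{W,n}-E)^{-1}(1,n)\big\|
=-L_W(E,W)\leq-\frac{c(E)}{2W},
\]
where $(1,n)$ indicates the upper right $W\times W$ block.
\end{corollary}

We deduce Theorem~\ref{thm:gaps} from a general criterion. Put
$G=\Sp_{2W}(\R)$. For $\phi\in C^1(G)$ and $Z$ in the Lie algebra
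$\mathfrak{sp}_{2W}$, define
\[
X_Z\phi(g):=\frac{d}{dt}\Big|_{t=0}\phi(e^{tZ}g),\qquad
|\nabla\phi|(g):=\sup_{\|Z\|_{HS}=1}|X_Z\phi(g)|.
\]
Call $\phi$ \emph{moderate} if $|\phi|+|\nabla\phi|$ is bounded by a polynomial
in $\|g\|$.

\begin{theorem}\label{thm:criterion}
Let $h,h_1,h_2,\ldots$ be independent, identically distributed elements of $G$
such that $\|h\|$ has moments of all orders, and let $\cP\phi(g):=\E\phi(hg)$.
Suppose there is $\Gamma>0$ such that every moderate $\phi$ satisfies
\begin{equation}\label{eq:grad}
|\nabla\cP\phi|^2\leq\Gamma\big(\cP(\phi^2)-(\cP\phi)^2\big)
+\tfrac12\,\cP\big(|\nabla\phi|^2\big)
\end{equation}
pointwise on $G$. Then, for $1\leq k\leq 2W-1$ and $n\geq1$,
\begin{equation}\label{eq:moment}
\E\left(\frac{\sigma_{k+1}(h_n\cdots h_1)}{\sigma_k(h_n\cdots h_1)}\right)^{1/2}
\leq C_{W,\Gamma}\Big(1-\frac1{16\Gamma+2}\Big)^{n/2}.
\end{equation}
Consequently the Lyapunov exponents of $h$ satisfy
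$L_k-L_{k+1}\geq(16\Gamma+2)^{-1}$.
\end{theorem}

\subsection{Examples and Discussion}
Suppose first that $h$ has a compactly supported $C^1$ density $\varrho$ with
respect to Haar measure. Moving the derivative onto $\varrho$ and applying
Cauchy--Schwarz gives \eqref{eq:grad} without its last term, with $\Gamma$ the
Fisher information
\[
\sup_{\|Z\|_{HS}=1}\int_G
\Big|\frac d{dt}\Big|_{t=0}\varrho(he^{tZ})\Big|^2\frac{dh}{\varrho(h)},
\]
provided this is finite. In this case Theorem~\ref{thm:criterion} is an $L^2$
analogue of the criterion \cite[Theorem~1.6]{Drogin}. That criterion is stated
in terms of $L^1$ norms of derivatives of the density, and we neither use nor
reprove it.

The simplification comes from the last term in \eqref{eq:grad}. To bound a
derivative of the density, one reproduces a direction $Z$ \emph{exactly} by
varying the potentials, and in \cite{Drogin} this is done by inverting the
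Malliavin matrix. For \eqref{eq:grad} it is enough to reproduce each fixed $Z$
up to an error of mean square $\frac14\|Z\|_{HS}^2$.

The argument treats all $W\geq1$ at once, so it does not fall back on \cite{GM}
for small $W$. It also gives the exponential moment bound \eqref{eq:moment}.
Finally, the proof of Theorem~\ref{thm:gaps} is unchanged if $E\,\Id_W$ is
replaced by any deterministic symmetric matrix, and $c$ then depends only on a
bound for its operator norm.

\subsection{Proof Sketch}
For Theorem~\ref{thm:top}, the left eigenvector of $M_E$ defines a positive
quadratic form $q$ with $\E q(T_E(A)v)=(\lambda_E+O(1/W))q(v)$ for \emph{every}
$v$. Since $q(T_E(A)v)$ is concentrated, each step increases $\E\log q$ by
$\log\lambda_E+O(1/W)$, whatever the current direction may be.

For Theorem~\ref{thm:criterion}, let $F(g)^2$ be the ratio of the $(k+1)$-st to
the $k$-th Gram--Schmidt length of the columns of $g$. Inequality
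\eqref{eq:grad} says that under $\cP$ the energy $\Gamma\phi^2+|\nabla\phi|^2$
loses at least $\frac12|\nabla\phi|^2$. Every iterate $\cP^nF$ is homogeneous
under a one-parameter group of dilations, so its gradient is at least a constant
times its value. Hence each step removes a fraction of order $1/\Gamma$ of the
energy. On the other hand, the average of $F^2$ over initial frames is always
$1$. These two facts force $\cP^nF$ to decay.

It remains to prove \eqref{eq:grad} with $\Gamma=CW$ for a product of boundedly
many transfer matrices. We push $Z$ through the product and vary the potentials
to cancel as much of it as we can. The off-diagonal blocks of $Z$ are cancelled
directly. The diagonal block $P$ can be changed by $(SA_j+A_jS^T)(A_j-E)$ for
any matrix $S$, and we choose $S$ so that this change has \emph{expectation}
$-P$. Spreading the correction over $N$ independent potentials leaves an error
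of mean square $O(1/N)$, uniformly in $W$. The variations are polynomials of
degree at most four, so Gaussian integration by parts costs a factor $CW$.

\subsection{Related Work}
We indicate the origin of the ideas used below.

\textit{Large transfer matrices.}
The closest work is \cite{Drogin}. Besides the statements, we take from it the
rank two dilation in Lemma~\ref{lem:F}(2), the plan of lifting a direction in
$G$ to a variation of the Gaussian potentials, the block recursion
\eqref{eq:Ad}, the role of the map $S\mapsto SA+AS^T$, and the elementary
estimates of Section~\ref{sec:top}. All of these are proved here. Yin
\cite{Yin} has since determined the localization length for GUE blocks at all
couplings, up to arbitrarily small powers of $W$. Part of his upper bound
adapts the argument of \cite{Drogin}, using weighted transfer operators and a
variation that is matched only along strongly amplified directions. Earlier
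estimates on large transfer matrices include \cite{Newman,SB}. Deriving decay of
a fractional moment from an a priori bound on a higher moment is also the
strategy of \cite{Schenker,DroginRBM} for random band matrices.

\textit{Flags and unitary representations.}
The circle of $k$-planes lying between a $(k-1)$-plane and a $(k+1)$-plane, and
the Jacobian on that circle, are used to study the $k$-th gap by Lessa
\cite{Lessa} and by Bednarski, DeWitt and Quas \cite{BDQ}. They work with the
logarithm of the Jacobian, that is, with entropy. We work with its square root,
in the spirit of the representation theoretic proofs of positivity and
simplicity due to Virtser \cite{Virtser1,Virtser2}.

\textit{Approximate lifts and hypocoercivity.}
The idea of replacing an exact Malliavin lift by an approximate one, and
keeping the residual as a small gradient term, is due to Hairer and Mattingly
\cite{HM}. Adding a gradient term to an $L^2$ energy to obtain decay is the
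method of hypocoercivity \cite{Villani}. Hypoelliptic lower bounds on Lyapunov
exponents of stochastic differential equations were obtained in \cite{BBP}. To
our knowledge, Theorem~\ref{thm:criterion} and the explicit lift in
Lemma~\ref{lem:lift} are new.

\subsection{Conventions and Use of Constants}
The constants $C,c>0$ depend only on $E$, and in Section~\ref{sec:top} also on
$K$. Subscripts, as in $C_W$, indicate further dependence. No constant depends
on $n$. We write $\|\cdot\|$ for the Euclidean and operator norms, and
$\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\section{A Criterion for Gaps Between Lyapunov Exponents}\label{sec:criterion}

In this section matrices are written in the reordered basis
\[
(\eps_1,\ldots,\eps_{2W}):=(e_1,\ldots,e_W,e_{2W},\ldots,e_{W+1}),
\]
in which the symplectic form pairs $\eps_j$ with $\eps_{2W+1-j}$. Let
$\cK=G\cap O(2W)$, with Haar probability measure $du$. Let $\cB$ be the group of
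upper triangular elements of $G$ with positive diagonal. We use the Iwasawa and
Cartan decompositions \cite[Theorems 6.46 and 7.39]{Knapp}: every $g\in G$ can
be written as
\[
g=ub\qquad\text{and}\qquad
g=u_1\operatorname{diag}(\sigma_1(g),\ldots,\sigma_{2W}(g))\,u_2,
\]
with $u,u_1,u_2\in\cK$ and $b\in\cB$. Moreover
$\sigma_{2W+1-j}(g)=\sigma_j(g)^{-1}$. In particular $\|g^{-1}\|=\|g\|$, and it
suffices to prove Theorem~\ref{thm:criterion} for $k\leq W$. We fix such a $k$.

\subsection{The Test Function}
Let $D_j(g):=\|g\eps_1\wedge\cdots\wedge g\eps_j\|$ and $D_0:=1$, and define the
smooth positive function
\[
F(g):=\frac{\sqrt{D_{k-1}(g)D_{k+1}(g)}}{D_k(g)}.
\]
If $g=ub$, then $D_j(g)=b_{11}\cdots b_{jj}$, and so
$F(g)^2=b_{k+1,k+1}/b_{kk}$. It follows that
\begin{equation}\label{eq:equiv}
F(ugb)=F(g)F(b)\qquad(u\in\cK,\ g\in G,\ b\in\cB).
\end{equation}

\begin{lemma}\label{lem:F}
The following hold for every $g\in G$.
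\begin{enumerate}
\item $F(g)\leq\|g\|$ and $|\nabla F|(g)\leq C_WF(g)$. Thus $F$ is moderate.
\item There are $Z\in\mathfrak{sp}_{2W}$ with $\|Z\|_{HS}^2=2$, and
$\beta\geq\frac12$, such that $F(he^{tZ}g)=e^{\beta t}F(hg)$ for all $h\in G$
and $t\in\R$.
\item $\int_{\cK}F(gu)^2\,du=1$.
\item $\int_{\cK}F(gu)\,du\geq c_W\big(\sigma_{k+1}(g)/\sigma_k(g)\big)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g=ub$, the diagonal entries of $b$ lie in $[\|g\|^{-1},\|g\|]$, which
gives the first bound. By \eqref{eq:equiv}, the continuous function
$|\nabla F|/F$ is invariant under right multiplication by $\cB$. It is therefore
bounded by its maximum on $\cK$.

(2) Let $Y\in\mathfrak{sp}_{2W}$ be diagonal, with entry $-1$ in position $k$,
entry $+1$ in position $2W+1-k$, and zeros elsewhere. Then $e^{tY}\in\cB$ and
$F(e^{tY})=e^{\beta t}$, where $\beta=\frac12$ if $k<W$ and $\beta=1$ if $k=W$.
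Write $g=ub$ and take $Z=uYu^{-1}$. By \eqref{eq:equiv},
\[
F(he^{tZ}g)=F(hue^{tY}b)=F(hu)F(e^{tY})F(b)=e^{\beta t}F(hg).
\]

(3) There is $u_\theta\in\cK$ which fixes $\eps_1,\ldots,\eps_{k-1}$ and rotates
the plane of $\eps_k,\eps_{k+1}$ by the angle $\theta$. If $k<W$, apply the same
rotation in the planes of $e_k,e_{k+1}$ and of $e_{W+k},e_{W+k+1}$. If $k=W$,
rotate the symplectic plane of $e_W,e_{2W}$. Let $x,y$ be the components of
$g\eps_k,g\eps_{k+1}$ orthogonal to $g\eps_1,\ldots,g\eps_{k-1}$. Then
\[
F(gu_\theta)^2=\frac{\|x\wedge y\|}{\|x\cos\theta+y\sin\theta\|^2}.
\]
This is the angular speed of the ellipse
$\theta\mapsto x\cos\theta+y\sin\theta$, which winds once around the origin. So
its mean over $\theta\in[0,2\pi]$ is $1$. Apply this with $gu$ in place of $g$,
integrate over $u$, and use the invariance of $du$.

(4) By the Cartan decomposition, \eqref{eq:equiv} and the invariance of $du$, we
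may assume $g=\operatorname{diag}(\sigma_1,\ldots,\sigma_{2W})$. Let
$\Delta_j(u)$ be the upper left $j\times j$ minor of $u$, with $\Delta_0=1$.
Then
\[
\sigma_1\cdots\sigma_j\,|\Delta_j(u)|\leq D_j(gu)\leq\sigma_1\cdots\sigma_j,
\]
and hence
$F(gu)^2\geq(\sigma_{k+1}/\sigma_k)\,|\Delta_{k-1}(u)\Delta_{k+1}(u)|$. The last
factor is continuous in $u$ and equals $1$ at the identity, so its square root
has a positive integral.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
The derivative of $\phi(he^{tZ}g)$ at $t=0$ is $X_{hZh^{-1}}\phi(hg)$, and
$\|hZh^{-1}\|_{HS}\leq\|h\|^2\|Z\|_{HS}$. Since $\|h\|$ has all moments, for
moderate $\phi$ we may differentiate $\cP\phi$ under the expectation, and
$\cP\phi$ is again moderate. In particular
\[
F_n(g):=\cP^nF(g)=\E F(h_n\cdots h_1g)
\]
is moderate for every $n\geq0$.

Put $\cE(\phi):=\Gamma\phi^2+|\nabla\phi|^2$. Then \eqref{eq:grad} reads
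\begin{equation}\label{eq:energy}
\cE(\cP\phi)\leq\cP\big(\cE(\phi)-\tfrac12|\nabla\phi|^2\big).
\end{equation}
Given $g$, take $Z$ and $\beta$ from Lemma~\ref{lem:F}(2). They do not depend on
$h$, so $X_ZF_n(g)=\beta F_n(g)$. Hence $F_n^2\leq8|\nabla F_n|^2$ on all of
$G$, and therefore $\cE(F_n)\leq(8\Gamma+1)|\nabla F_n|^2$. Inserting this in
\eqref{eq:energy} gives
\[
\cE(F_{n+1})\leq\rho\,\cP\big(\cE(F_n)\big),\qquad\rho:=1-\frac1{16\Gamma+2}.
\]
Iterating, and using Lemma~\ref{lem:F}(1), we obtain
\[
\Gamma F_n^2\leq\cE(F_n)\leq\rho^n\,\cP^n\big(\cE(F)\big)
\leq C_{W,\Gamma}\,\rho^n\,\cP^n(F^2).
\]
By Lemma~\ref{lem:F}(3), the integral of $\cP^n(F^2)$ over $\cK$ equals $1$. So
Lemma~\ref{lem:F}(4) and Cauchy--Schwarz give
\[
c_W\,\E\left(\frac{\sigma_{k+1}(h_n\cdots h_1)}{\sigma_k(h_n\cdots h_1)}\right)^{1/2}
\leq\int_{\cK}F_n\,du\leq\Big(\int_{\cK}F_n^2\,du\Big)^{1/2}
\leq C_{W,\Gamma}\,\rho^{n/2}.
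\]
This is \eqref{eq:moment}. Take logarithms, apply Jensen's inequality, divide by
$n$ and let $n\to\infty$. The result is $L_k-L_{k+1}\geq-\log\rho\geq1-\rho$.
\qed

\section{Proof of Theorem \ref{thm:top}}\label{sec:top}

This section is not needed for Theorem~\ref{thm:gaps}.

\begin{assumption}\label{ass}
The matrix $A$ is symmetric, its entries $A_{ij}$, $i\leq j$, are independent
and centered, and for all $i,j$
\[
\E A_{ij}^4\leq\frac K{W^2},\qquad
\Big|1-\sum_{l=1}^W\E A_{il}^2\Big|\leq\frac KW.
\]
\end{assumption}

A normalized GOE matrix satisfies this with $K=12$. The additional requirement
$\E A_{ij}^4>0$ made in \cite{Drogin} will not be needed.

\subsection{Basic Estimates}

\begin{lemma}\label{lem:conc}
For all $x,w\in\R^W$,
\begin{gather*}
\big|\E\|Ax\|^2-\|x\|^2\big|\leq\frac CW\|x\|^2,\qquad
\Var\big(\|Ax\|^2\big)\leq\frac CW\|x\|^4,\\
\E\langle Ax,w\rangle^2\leq\frac CW\|x\|^2\|w\|^2.
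\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from $\E\|Ax\|^2=\sum_jx_j^2\sum_i\E A_{ij}^2$. Next,
$\xi_i:=(Ax)_i$ is a sum of independent centered terms, so
$\E\xi_i^4\leq3K\|x\|^4/W^2$. For $i\neq j$, the sums $\xi_i$ and $\xi_j$ share
only the entry $A_{ij}$, so $\Cov(\xi_i^2,\xi_j^2)=x_i^2x_j^2\Var(A_{ij}^2)$.
Summing gives the second bound. Finally,
$\langle Ax,w\rangle=\sum_{i\leq j}b_{ij}A_{ij}$ with
$\sum b_{ij}^2\leq2\|x\|^2\|w\|^2$, and $\E A_{ij}^2\leq\sqrt K/W$.
\end{proof}

\subsection{An Adapted Quadratic Form}
The characteristic polynomial of $M_E$ is
\[
p(t)=(t+1)(t^2-t-1)-E^2t(t-1).
\]
Since $p(1)=-2$, its largest real root $\lambda$ exceeds $1$. There is no root
below $-1$, because $p<0$ there. The product of the roots is $1$, so any
non-real root has modulus $\lambda^{-1/2}$. Thus $\lambda=\lambda_E$. The
equation $p(\lambda)=0$ can be written
\begin{equation}\label{eq:lambda}
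\lambda=1+\frac1\lambda+E^2\,\frac{\lambda-1}{\lambda+1}.
\end{equation}
For $v=(x,y)\in\R^W\times\R^W$ define
\[
q(v):=\|x\|^2+\frac1\lambda\|y\|^2+\frac{2E}{\lambda+1}\langle x,y\rangle.
\]
By \eqref{eq:lambda}, $E^2\frac{\lambda-1}{\lambda+1}<\lambda-\frac1\lambda$,
that is, $E^2/(\lambda+1)^2<1/\lambda$. Hence
$c\|v\|^2\leq q(v)\leq C\|v\|^2$.

\begin{lemma}\label{lem:step}
For every $v\neq0$, the ratio $Y:=q(T_E(A)v)/q(v)$ satisfies
\[
|\E Y-\lambda|\leq\frac CW,\qquad|\E\log Y-\log\lambda|\leq\frac CW.
\]
\end{lemma}

\begin{proof}
Normalize so that $q(v)=1$. We have $T_E(A)v=(Ax-Ex-y,\,x)$. Expanding $q$ and
using \eqref{eq:lambda} gives $Y=\lambda+\eta$, where
\[
\eta=\|Ax\|^2-\|x\|^2-2\Big\langle Ax,\ y+\frac{E\lambda}{\lambda+1}x\Big\rangle.
\]
If $x=0$, then $\eta=0$ and we are done. Otherwise Lemma~\ref{lem:conc} gives
$|\E\eta|\leq C/W$ and $\E\eta^2\leq C\|x\|^2/W$, while
$Y\geq c\|T_E(A)v\|^2\geq c\|x\|^2$. The inequalities
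$1-1/s\leq\log s\leq s-1$ at $s=Y/\lambda$ become
\[
\frac\eta\lambda-\frac{\eta^2}{\lambda Y}\leq\log\frac Y\lambda\leq\frac\eta\lambda.
\]
Taking expectations finishes the proof.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{thm:top}}
Let $g_n$ be a product of $n$ independent copies of $T_E(A)$, and let $v$ be a
unit vector. Applying Lemma~\ref{lem:step} conditionally at each step gives
\[
\E\log q(g_nv)\geq\log q(v)+n\Big(\log\lambda-\frac CW\Big),\qquad
\E q(g_nv)\leq\Big(\lambda+\frac CW\Big)^nq(v).
\]
Since $q(g_nv)\leq C\|g_n\|^2$, the first bound yields
$2L_1\geq\log\lambda-C/W$. Summing the second over an orthonormal basis yields
$\E\|g_n\|^2\leq CW(\lambda+C/W)^n$. By Jensen's inequality,
$2L_1\leq\log\lambda+C/W$. \qed

\section{A Gradient Estimate for Transfer Matrices}\label{sec:gradient}

From now on $A,A_1,A_2,\ldots$ are independent normalized GOE matrices. We write
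$T_j:=T_E(A_j)$ and $B_j:=A_j-E\,\Id_W$, and we return to the standard basis.

\begin{proposition}\label{prp:gradient}
There are $m\in\mathbb N$ and $C>0$, depending only on $E$, such that for every
$W\geq1$ the random matrix $h=T_m\cdots T_1$ satisfies \eqref{eq:grad} with
$\Gamma=CW$.
\end{proposition}

\subsection{Conventions and Basic Facts}
With respect to the Hilbert--Schmidt inner product on symmetric matrices, $A$ is
a centered Gaussian vector whose covariance is $2/W$ times the identity. Its
entries satisfy
$\E A_{ab}A_{cd}=(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/W$, so
\begin{equation}\label{eq:wick}
\E[AMA]=\frac1W\big(M^T+\Tr(M)\,\Id_W\big)\qquad(M\in\R^{W\times W}).
\end{equation}
The only other fact we need about the GOE is that $\sup_W\E\|A\|^p<\infty$ for
each $p\geq1$; see \cite[Theorem~II.11]{DS}.

The elements of $\mathfrak{sp}_{2W}$ are the matrices
\[
[P,U,R]:=\begin{pmatrix}P&U\\R&-P^T\end{pmatrix},\qquad U=U^T,\quad R=R^T.
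\]
For symmetric $V$, block multiplication gives
\begin{align}
T_E(A_j+tV)&=e^{t[0,V,0]}\,T_j,\label{eq:shift}\\
T_j\,[P,U,R]\,T_j^{-1}&=\big[-P^T-B_jU,\ \ B_jP+P^TB_j+B_jUB_j-R,\ \ -U\big].
\label{eq:Ad}
\end{align}

\subsection{Gaussian Integration by Parts}
The following standard inequality spares us from computing derivatives of the
lift.

\begin{lemma}\label{lem:hermite}
Let $z$ be a centered Gaussian vector in $\R^d$ with covariance $s^2\Id$. Let
$f\in C^1(\R^d)$, with $f$ and $\nabla f$ of polynomial growth, and let
$V:\R^d\to\R^d$ be a polynomial map of degree at most $r$. Then
\[
\big|\E\langle\nabla f(z),V(z)\rangle\big|^2
\leq\frac{r+1}{s^2}\,\Var\big(f(z)\big)\,\E\|V(z)\|^2.
\]
\end{lemma}

\begin{proof}
By scaling, assume $s=1$. Let $(\psi_\alpha)$ be the orthonormal Hermite
polynomials, and let $\hat f_\alpha=\E[f\psi_\alpha]$. Integration by parts
gives $\E[\partial_if\,\psi_\alpha]=\sqrt{\alpha_i+1}\,\hat f_{\alpha+e_i}$. So
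the projection of $\nabla f$ onto the polynomial maps of degree at most $r$ has
squared $L^2$ norm
\[
\sum_{i=1}^d\sum_{|\alpha|\leq r}(\alpha_i+1)\hat f_{\alpha+e_i}^{\,2}
=\sum_{1\leq|\gamma|\leq r+1}|\gamma|\,\hat f_\gamma^{\,2}\leq(r+1)\Var(f).
\]
Replacing $\nabla f$ by this projection does not change its pairing with $V$.
Now apply Cauchy--Schwarz.
\end{proof}

\subsection{Approximate Lifts}

\begin{lemma}\label{lem:lift}
There are $m$ and $C$, depending only on $E$, with the following property. For
each $Z\in\mathfrak{sp}_{2W}$ with $\|Z\|_{HS}=1$ there are symmetric matrices
$V_1,\ldots,V_m$, polynomial of degree at most $4$ in the entries of
$A_1,\ldots,A_m$, such that the sequence
\begin{equation}\label{eq:Z}
Z_0:=Z,\qquad Z_j:=T_jZ_{j-1}T_j^{-1}-[0,V_j,0]
\end{equation}
satisfies
\[
\E\|Z_m\|_{HS}^2\leq\frac14,\qquad\sum_{j=1}^m\E\|V_j\|_{HS}^2\leq C.
\]
\end{lemma}

\begin{proof}
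Take $m=2N+1$, with $N\geq1$ to be chosen, and write $Z_j=[P_j,U_j,R_j]$. By
\eqref{eq:Ad}, the recursion \eqref{eq:Z} is equivalent to
\begin{align}
P_j&=-P_{j-1}^T-B_jU_{j-1},\qquad R_j=-U_{j-1},\label{eq:PR}\\
V_j&=B_jP_{j-1}+P_{j-1}^TB_j+B_jU_{j-1}B_j-R_{j-1}-U_j.\label{eq:V}
\end{align}
We may therefore choose the symmetric matrices $U_1,\ldots,U_m$ freely, and let
\eqref{eq:PR} and \eqref{eq:V} define the rest. Note that
$P_1=-P_0^T-B_1U_0$ depends only on $A_1$.

By \eqref{eq:wick}, for any fixed $S\in\R^{W\times W}$,
\[
\Lambda(S):=\E\big[(SA+AS^T)(A-E\,\Id_W)\big]
=\Big(1+\frac2W\Big)S+\frac{\Tr S}{W}\,\Id_W.
\]
Thus $\langle\Lambda(S),S\rangle_{HS}\geq\|S\|_{HS}^2$, so $\Lambda$ is
invertible. We set $S:=\Lambda^{-1}(P_1)$, which satisfies
\[
\|S\|_{HS}\leq\|P_1\|_{HS}\leq1+\|B_1\|.
\]
Now choose
\[
U_{2i-1}:=-\frac1N\big(SA_{2i}+A_{2i}S^T\big)\qquad(1\leq i\leq N),
\]
and $U_j:=0$ for all other $j\geq1$. Two steps of \eqref{eq:PR} give
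$P_{2i+1}=P_{2i-1}+U_{2i-1}B_{2i}$. Hence $U_m=R_m=0$ and
\[
P_m=P_1-\frac1N\sum_{i=1}^N\big(SA_{2i}+A_{2i}S^T\big)B_{2i}.
\]
Conditionally on $A_1$, the $N$ summands are independent and identically
distributed, with mean $\Lambda(S)=P_1$. Bounding their variance by their second
moment, we get
\[
\E\|Z_m\|_{HS}^2=2\,\E\|P_m\|_{HS}^2
\leq\frac8N\,\E\big[(1+\|B_1\|)^2\,\|A_2\|^2\|B_2\|^2\big]\leq\frac{C_0}N,
\]
where $C_0$ depends only on $E$. Fix $N\geq4C_0$.

Finally, $S$ has degree at most $1$ in the entries of $A_1,\ldots,A_m$. So $U_j$
and $R_j$ have degree at most $2$, $P_j$ has degree at most $3$, and $V_j$ has
degree at most $4$. The same formulas, with
$\|MM'\|_{HS}\leq\|M\|\,\|M'\|_{HS}$ and its transpose, give
$\|V_j\|_{HS}\leq C(1+\max_{i\leq m}\|A_i\|)^4$. This proves the remaining
bound.
\end{proof}

\subsection{Proof of Proposition \ref{prp:gradient}}
Fix a moderate $\phi$, a point $g\in G$, and $Z\in\mathfrak{sp}_{2W}$ with
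$\|Z\|_{HS}=1$. Take $m$, $V=(V_1,\ldots,V_m)$ and $Z_0,\ldots,Z_m$ from
Lemma~\ref{lem:lift}, and put
\[
f(A_1,\ldots,A_m):=\phi(T_m\cdots T_1g).
\]
Both $f$ and $\nabla f$ have polynomial growth, and
$\Var(f)=\cP(\phi^2)(g)-(\cP\phi(g))^2$.

For each realization of the potentials and each $0\leq j\leq m$, define a linear
functional on $\mathfrak{sp}_{2W}$ by
\[
\ell_j(Y):=\frac d{dt}\Big|_{t=0}\phi\big(T_m\cdots T_{j+1}\,e^{tY}\,T_j\cdots T_1g\big).
\]
Then $\ell_{j-1}(Y)=\ell_j(T_jYT_j^{-1})$, so \eqref{eq:Z} gives
\[
\ell_{j-1}(Z_{j-1})=\ell_j(Z_j)+\ell_j([0,V_j,0]).
\]
By \eqref{eq:shift}, the last term is the derivative of $f$ with respect to
$A_j$ in the direction $V_j$. Summing over $j$ and taking expectations,
\[
X_Z\cP\phi(g)=\E\,\ell_0(Z)=\E\langle\nabla f,V\rangle+\E\,\ell_m(Z_m).
\]
Lemma~\ref{lem:hermite}, with $s^2=2/W$ and $r=4$, and Lemma~\ref{lem:lift} give
\[
\big|\E\langle\nabla f,V\rangle\big|^2\leq CW\Var(f).
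\]
For the second term, $|\ell_m(Z_m)|\leq\|Z_m\|_{HS}\,|\nabla\phi|(hg)$. So by
Cauchy--Schwarz and Lemma~\ref{lem:lift},
\[
\big|\E\,\ell_m(Z_m)\big|^2\leq\tfrac14\,\cP\big(|\nabla\phi|^2\big)(g).
\]
Use $(a+b)^2\leq2a^2+2b^2$ and take the supremum over $Z$ to obtain
\eqref{eq:grad}. \qed

\section{Proof of Theorem \ref{thm:gaps} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Let $m$ be as in Proposition~\ref{prp:gradient}. The norm of $h=T_m\cdots T_1$
has all moments, and the Lyapunov exponents of $h$ are $mL_k(E,W)$. By
Proposition~\ref{prp:gradient} and Theorem~\ref{thm:criterion},
\[
m\big(L_k(E,W)-L_{k+1}(E,W)\big)\geq\frac1{16CW+2}
\]
for all $W\geq1$ and $1\leq k\leq2W-1$. Since $m$ and $C$ depend only on $E$,
the theorem follows.
\end{proof}

That the Green function decays at the rate $L_W$ is classical; see \cite{KLS}.
We include a proof for the Gaussian case. It uses the Carbery--Wright inequality
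\cite[Theorem~8]{CW}: a nonzero polynomial $p$ of degree at most $r$ in
independent Gaussian variables satisfies
$\mathbb P(|p|\leq\delta\|p\|_{L^2})\leq Cr\delta^{1/r}$ for all $\delta>0$,
with $C$ absolute.

\begin{proof}[Proof of Corollary \ref{cor}]
Since $L_{W+1}=-L_W$, Theorem~\ref{thm:gaps} gives $L_W\geq c(E)/(2W)$. It
remains to identify the limit.

Let $Q_n$ be the upper left block of $g_n:=T_n\cdots T_1$, with $Q_0=\Id_W$ and
$Q_{-1}=0$. Then $Q_j=B_jQ_{j-1}-Q_{j-2}$. So $H_{W,n}-E$ maps the block column
$((-1)^{j-1}Q_{j-1})_{j=1}^n$ to the block column
$(0,\ldots,0,(-1)^{n-1}Q_n)$. Almost surely $H_{W,n}-E$ is invertible, because
its determinant is a nonzero polynomial in the potentials. It follows that
$(H_{W,n}-E)^{-1}(1,n)=(-1)^{n-1}Q_n^{-1}$, and we must show that
$\frac1n\log\sigma_W(Q_n)\to L_W$. As $\sigma_j(Q_n)\leq\sigma_j(g_n)$ for
$j\leq W$,
\[
\frac{|\det Q_n|}{\sigma_1(g_n)\cdots\sigma_{W-1}(g_n)}
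\leq\sigma_W(Q_n)\leq\sigma_W(g_n).
\]
So it suffices to prove that, almost surely,
\begin{equation}\label{eq:det}
\liminf_{n\to\infty}\frac1n\log|\det Q_n|\geq L_1+\cdots+L_W.
\end{equation}

Let $w_\pm(B)$ be the wedge product of the columns of $\binom{B}{\pm\Id_W}$. For
an operator $\Xi$ on $\wedge^W\R^{2W}$, let
$p_\Xi:=\langle w_-(B_n),\Xi\,w_+(B_1)\rangle$. This is a polynomial of degree
at most $2W$ in $(A_1,A_n)$. With $g':=T_{n-1}\cdots T_2$, the Cauchy--Binet
formula gives $\det Q_n=p_{\wedge^Wg'}$.

Consider two seminorms of $\Xi$. The first is $\|p_\Xi\|_{L^2}$. The second is
$\sup|\langle w',\Xi w\rangle|$, taken over unit $W$-vectors $w,w'$ representing
Lagrangian subspaces. Graphs of symmetric matrices are dense among Lagrangian
subspaces, so the second seminorm vanishes whenever the first does. By finite
dimensionality, the first is at least $c_W$ times the second. For
$\Xi=\wedge^Wg'$, the second equals $\sigma_1(g')\cdots\sigma_W(g')$ by the
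Cartan decomposition.

Now condition on $g'$ and apply the Carbery--Wright inequality with
$\delta=e^{-\sqrt n}$. By the Borel--Cantelli lemma, almost surely
\[
|\det Q_n|\geq c_W\,e^{-\sqrt n}\prod_{j=1}^W\sigma_j(T_{n-1}\cdots T_2)
\]
for all large $n$. This implies \eqref{eq:det}.
\end{proof}

\end{document}
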